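\documentclass[letterpaper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,titlesec}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\titleformat{\section}[block]{\normalfont\filcenter}{\large\Roman{section}.}{.7em}{\large\scshape}
\titleformat{\subsection}[runin]{\normalfont}{\bfseries\thesubsection.}{.5em}{\itshape}[.]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
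\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Err}{\mathcal{E}}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bfseries A short proof of the local law for the Sachdev--Ye--Kitaev model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the mesoscopic local law of Benigni and
Cipolloni for the Sachdev--Ye--Kitaev (SYK) Hamiltonian with $N$ Majorana fermions
and $q$-body interactions, to all orders and in each parity sector. If $\alpha$ is
the fraction of interaction terms that anticommute with a given one, the
characteristic function of the density of states has no zeros in a disc of radius
of order $\alpha^{-1/2}$. The deterministic part of the local law follows from this
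fact by Cauchy's estimate and a smooth cutoff. At order $R$ and spectral scale
$\eta$, the deterministic error improves from $\alpha^{R+1}\eta^{-2R-2}$ to
$\alpha^{R+1}+\e^{-c\eta/\sqrt\alpha}$. We also reprove the isotropic local law and
extend it from bounded $q$ to all even $q\le\sqrt N/10$.
\end{abstract}

\section{Introduction and main results}

The Sachdev--Ye--Kitaev model \cite{SY93,Kit15} is a Gaussian linear combination of
all products of $q$ out of $N$ Majorana fermions. It has $\binom Nq$ random
couplings and acts in dimension $2^{N/2}$. Feng, Tian and Wei \cite{FTW19} proved
that its eigenvalue distribution is asymptotically Gaussian when $q\ll\sqrt N$. The
analogous statement for quantum spin glasses is due to Erd\H{o}s and Schr\"oder
\cite{ES14}, and finite-$N$ corrections to the moments were computed in
\cite{GJV18}. More recently, the free energy and the spectral edge have been
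determined in several regimes \cite{GPSZ26,He26a,BKM26}, and He \cite{He26b} has
proved complete delocalization of the eigenvectors.

On mesoscopic scales, Benigni and Cipolloni \cite{BC26} showed that the Stieltjes
transform follows an explicit expansion in a parameter $\alpha\approx q^2/N$, to
every order and almost down to the scale $\sqrt\alpha$. Theirs is the only proof we
know. It derives an approximate differential equation for the expected Stieltjes
transform by moving Clifford monomials through long products of resolvents. The
coefficients are identified from the behaviour at infinity, and stability of the
equation is proved by a bootstrap followed by an induction on the order. For their
isotropic law they also need the estimates of \cite{Chr24,Vis26} on fermionic reduced
density matrices, which confine that result to bounded $q$.

Our proof works with $\E\,\e^{-\ii tH}$ and needs no resolvent expansion or stability
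analysis. By Wick's formula, this matrix is a scalar, equal to the partition function
of a gas of chords in which two particles interact with probability at most
$\alpha/2$. A one-paragraph argument shows that the partition function does not vanish
for $|t|^2\le1/(2\alpha)$, and Cauchy's estimate then controls all orders of the
expansion at once. Cutting off the larger times changes the Stieltjes transform by a
small multiple of its own imaginary part, so that the a priori bound comes for free.
A single concentration lemma handles the fluctuations in both the averaged and the
isotropic law.

Several ingredients come from earlier work. The chord formula for the moments is
standard \cite{ES14,FTW19,GJV18}, and chords with independent uniform endpoints are
used in \cite{GPSZ26}. Zlokapa \cite{Zlo26} obtained a zero-free disc for the annealed
SYK partition function at fixed $q$ by a cluster expansion; see \cite{BM26} for its
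zeros in the double-scaled limit. Zero-free discs for dilute repulsive gases are
classical \cite{Rue69,Sok99}, and our direct argument adapts the use of ratios of
partition functions with complex, position-dependent activities by Michelen and
Perkins \cite{MP20}. Deducing normal approximation from the absence of zeros is a
well-known device \cite{LPRS16}, as is the Fourier approach to Edgeworth expansions
\cite[Ch.~XVI]{Fel71}. The gradient computations for the resolvent, and the idea of
applying Gaussian concentration to a logarithm, are taken from \cite{BC26}. What we
add is the reduction of the local law to a zero-free disc, together with short proofs,
uniform in $q$, of the disc and of the fermionic inequality behind the isotropic law.

\subsection{Definition of the model}
Let $N$ be even, and let $\gamma_1,\dots,\gamma_N$ be Hermitian operators on
$\Hc=\C^{2^{N/2}}$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=2\delta_{ij}\Id$. For
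$A=\{i_1<\dots<i_k\}\subset\{1,\dots,N\}$ put
$\Gamma_A=\ii^{\binom k2}\gamma_{i_1}\cdots\gamma_{i_k}$. These operators are Hermitian
involutions, and $\Gamma_A\Gamma_B=(-1)^{|A\cap B|}\Gamma_B\Gamma_A$ when $|A|$ is
even. Throughout the paper,
\begin{equation}\label{eq:standing}
q\text{ is even}\qquad\text{and}\qquad 2\le q\le\sqrt N/10.
\end{equation}
With $M=\binom Nq$ and independent standard Gaussian variables $J_A$, the Hamiltonian is
\[
H=\frac1{\sqrt M}\sum_{|A|=q}J_A\Gamma_A .
\]
Each term commutes with the parity $P=(-\ii)^{N/2}\gamma_1\cdots\gamma_N$. Write
$\Hc^\pm=\ker(P\mp\Id)$ and $\Hc^{\mathrm{Full}}=\Hc$. For
$\tau\in\{\mathrm{Full},+,-\}$, let $\tr_\tau$ be the normalized trace on $\Hc^\tau$,
with $\tr=\tr_{\mathrm{Full}}$. For $z=E+\ii\eta\in\C_+$ set
\[
G(z)=(H-z)^{-1},\qquad s_{N,\tau}(z)=\tr_\tau G(z),\qquad m_N(z)=\E\tr G(z).
\]
Let $\alpha=\alpha_{N,q}$ be the fraction of $q$-sets $B$ for which $|A\cap B|$ is odd,
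where $A$ is any fixed $q$-set. Two elementary facts are checked in
Appendix~\ref{app}: we have $1/N\le\alpha\le q^2/N$, and the family
$(\Gamma_A)_{|A|=q}$ is orthonormal for each $\tr_\tau$.

We use the deterministic profile of \cite[Definition 1.1]{BC26}. Let $m$ be the
Stieltjes transform of the standard Gaussian law, and write $\Lc[h]=h'+zh$.

\begin{definition}\label{def:profile}
Let $\mu_{2k}=\E\tr H^{2k}$. The numbers $c_r$, $r\ge1$, are determined by
\begin{equation}\label{eq:cr}
c_r\alpha^r=(2r+1)\mu_{2r}-\mu_{2r+2}
-\sum_{s=1}^{r-1}\binom{2r+1}{2s+1}c_s\alpha^s\mu_{2r-2s}.
\end{equation}
Starting from $\Theta_0=m$, let $\Theta_s$, $s\ge1$, be the holomorphic function on
$\C_+$ that tends to zero as $\Im z\to\infty$ and satisfies
\begin{equation}\label{eq:theta}
\Lc[\Theta_s]=\sum_{r=1}^s\frac{c_r}{(2r+1)!}\,\Theta_{s-r}^{(2r+1)}.
\end{equation}
The profile of order $R\ge0$ is $\Phi_R=\sum_{s=0}^R\alpha^s\Theta_s$.
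\end{definition}

There is at most one such $\Theta_s$, because the kernel of $\Lc$ is spanned by
$\e^{-z^2/2}$, which blows up along vertical lines. Existence is part of
Lemma~\ref{lem:profile}. Our deterministic error is
\[
\Err_R(\eta)=C_R\,\alpha^{R+1}+14\exp\Big(-\frac{\eta}{10\sqrt\alpha}\Big),
\qquad
C_R=3\cdot100^{R+1}\int_0^\infty t^{2R+2}\e^{-t^2/4}\,\dd t .
\]

\begin{theorem}\label{thm:local}
Assume \eqref{eq:standing}, and let $R\ge0$ be an integer and
$\tau\in\{\mathrm{Full},+,-\}$. For $E\in\R$, $10\sqrt\alpha\le\eta\le1$ and $0<u\le1$,
\begin{equation}\label{eq:pointwise}
\Prob\big(|s_{N,\tau}(z)-\Phi_R(z)|>\Err_R(\eta)+u\big)
\le8\exp\big(-M\eta^3u^2/288\big).
\end{equation}
For $L>0$, let $\mathcal D_L=\{E+\ii\eta:|E|\le L,\ 10\sqrt\alpha\le\eta\le1\}$. If $N$
is large enough in terms of $L$, then
\begin{equation}\label{eq:uniform}
\Prob\bigg(\exists z\in\mathcal D_L:\
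|s_{N,\tau}(z)-\Phi_R(z)|\ge\Err_R(\eta)+75\sqrt{\frac{\log M}{M\eta^3}}\bigg)\le M^{-10}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Since $\e^{-x}\le(2R+2)!\,x^{-2R-2}$, we have
$\Err_R(\eta)\le C_R'\alpha^{R+1}\eta^{-2R-2}$ for $\eta\le1$, with $C_R'$ depending
only on $R$. For fixed $\varepsilon>0$ and large $N$, the conditions
$q\le N^{1/2-\varepsilon}$ and $\eta\ge(\log N)^\varepsilon\sqrt\alpha$ imply ours.
Hence Theorem~\ref{thm:local} contains both estimates of \cite[Theorem 1.4]{BC26}.
\end{remark}

The second result concerns individual matrix elements of the resolvent.

\begin{theorem}\label{thm:iso}
Assume \eqref{eq:standing}. Let $R\ge0$ be an integer, $L>0$, and let
$\bm x,\bm y\in\Hc$ be deterministic unit vectors. For $10\sqrt\alpha\le\eta\le1$ and
$0<u\le1$,
\[
\Prob\Big(\max_{|E|\le L}\big|\langle\bm x,(G(z)-\Phi_R(z))\bm y\rangle\big|
\ge\Err_R(\eta)+u\Big)
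\le C\Big(1+\frac L{\eta^2u}\Big)
\exp\Big(-c\Big(\frac N{\e q}\Big)^{q/2}\eta^2u^2\Big),
\]
where $c,C>0$ are absolute constants.
\end{theorem}

Taking $q$ bounded, $\eta\ge N^{-1/2+\delta}$ and $\bm x,\bm y\in\Hc^\pm$ recovers
\cite[Theorem 1.10]{BC26}.

Besides Wick's formula and Cauchy's estimate, the proofs use two textbook facts
\cite[Theorems 3.20 and 5.6]{BLM13} about a real function $Y$ of a standard Gaussian
vector. The Poincar\'e inequality states that $\operatorname{Var}Y\le\E|\nabla Y|^2$
if $Y$ is continuously differentiable. Gaussian concentration states that
$\Prob(Y-\E Y\ge u)\le\e^{-u^2/(2\ell^2)}$ for $u>0$ if $Y$ is $\ell$-Lipschitz.

\section{Proof of the local law}

A \emph{chord} is a triple $x=(A,p,p')$ made of a $q$-set $A$, its label, and two
endpoints $p,p'\in[0,1]$. Let $\nu$ be the uniform probability measure on chords. Set
$\sigma(x,y)=-1$ if the endpoints of $x$ and $y$ alternate and their labels have odd
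intersection, and $\sigma(x,y)=1$ otherwise. We write $\sigma_x=\sigma(x,\cdot)$. A
random chord crosses $x$ with probability $2|p-p'|(1-|p-p'|)\le\frac12$, independently
of its label. Therefore
\begin{equation}\label{eq:sparse}
\|\sigma_x-1\|_{L^1(\nu)}\le\alpha\qquad\text{for every }x.
\end{equation}
For a bounded measurable complex function $g$ on chords, define
\[
Z(g)=\sum_{k\ge0}\frac1{k!}\int\prod_{i=1}^kg(x_i)\prod_{i<j}\sigma(x_i,x_j)\,
\nu(\dd x_1)\cdots\nu(\dd x_k).
\]
Clearly $Z(0)=1$ and $|Z(g)|\le\e^{\|g\|_\infty}$. Using constant functions, we obtain
an even entire function $\phi(t)=Z(-t^2/2)$.

\begin{lemma}\label{lem:wick}
We have $\E\,\e^{-\ii tH}=\phi(t)\Id$ and $\E\,G(z)=m_N(z)\Id$. In particular,
$\E\,s_{N,\tau}=m_N$ in all three sectors.
\end{lemma}

\begin{proof}
Odd moments of $H$ vanish. Wick's formula writes $\E H^{2k}$ as a sum over the
$(2k)!/(2^kk!)$ pairings of $2k$ positions. Each pairing contributes the average, over
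independent uniform labels $A_1,\dots,A_k$, of the word having $\Gamma_{A_i}$ at both
positions of the $i$-th pair. Bringing partners together and cancelling them shows
that this word is $\Id$ times the product of $(-1)^{|A_i\cap A_j|}$ over crossing
pairs. The endpoints of $k$ independent chords induce a uniform pairing, so
\[
\E H^{2k}=\frac{(2k)!}{2^kk!}
\Big(\int\prod_{i<j}\sigma(x_i,x_j)\,\nu(\dd x_1)\cdots\nu(\dd x_k)\Big)\Id.
\]
Since $\|H\|\le\sum_A|J_A|$ has all exponential moments, we may sum the exponential
series, which gives the first claim. The second follows from
$G(z)=\ii\int_0^\infty\e^{\ii tz}\e^{-\ii tH}\,\dd t$.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{pro:zerofree}
On the disc $|t|^2\le1/(2\alpha)$ the function $\phi$ has no zeros, and the branch of
its logarithm vanishing at $0$ satisfies $|\log\phi(t)|\le|t|^2$.
\end{proposition}

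\begin{proof}
Differentiating the series term by term along $g_\theta=g+\theta(h-g)$ gives
\begin{equation}\label{eq:derivative}
\frac{\dd}{\dd\theta}Z(g_\theta)=\int(h-g)(x)\,Z(g_\theta\sigma_x)\,\nu(\dd x).
\end{equation}
The ball $B_r=\{g:\|g\|_\infty\le r\}$ is convex and is preserved by multiplication by
$\sigma_x$. By \eqref{eq:derivative}, $Z$ is $\e^r$-Lipschitz on it. Call $r$
\emph{good} if
\[
Z(g)\ne0\quad\text{and}\quad|Z(g\sigma_x)|\le2|Z(g)|
\qquad\text{for all }g\in B_r\text{ and all }x.
\]
The radius $0$ is good. Suppose that $r\le1/(4\alpha)$ is good. For $g,h\in B_r$,
\eqref{eq:derivative} gives
\begin{equation}\label{eq:logderivative}
\Big|\frac{\dd}{\dd\theta}\log Z(g_\theta)\Big|\le2\|h-g\|_{L^1(\nu)},
\qquad0\le\theta\le1.
\end{equation}
Integrating this with $h=0$, and then with $h=g\sigma_x$ using \eqref{eq:sparse}, we find
\[
|Z(g)|\ge\e^{-2r}\ge\e^{-1/(2\alpha)},\qquad
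|Z(g\sigma_x)|\le\e^{2\alpha r}|Z(g)|\le\sqrt\e\,|Z(g)|
\qquad\text{on }B_r.
\]
Every element of $B_{r+\delta}$ is within distance $\delta$ of $B_r$. As $\sqrt\e<2$ and
$Z$ is Lipschitz on $B_{1+1/(4\alpha)}$, it follows that $r+\delta$ is good for some
$\delta>0$ depending only on $\alpha$. After finitely many such steps we find that
$1/(4\alpha)$ is good. Now apply \eqref{eq:logderivative} with $g=0$ and $h=-t^2/2$.
\end{proof}

We can now read off the profile. Put $c_0=-1$, and let
\[
\Ic f(z)=\ii\int_0^\infty\e^{\ii tz}f(t)\,\dd t,\qquad z\in\C_+ .
\]

\begin{lemma}\label{lem:profile}
There are functions $f_s$, $s\ge0$, such that $\Theta_s=\Ic f_s$ and
$|f_s(t)|\le(10t^2)^s\e^{-t^2/4}$ for all real $t$. For real $t$ with
$\alpha t^2\le1/10$, we have
\[
\phi(t)=\sum_{s\ge0}\alpha^sf_s(t)\qquad\text{and}\qquad|\phi(t)|\le\e^{-t^2/4}.
\]
\end{lemma}

\begin{proof}
Write $\log\phi(t)=\sum_{k\ge1}\kappa_{2k}(\ii t)^{2k}/(2k)!$. The coefficient of
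$t^{2r+1}$ in $\phi'=\phi\,(\log\phi)'$ gives
$\mu_{2r+2}=\sum_{s=0}^r\binom{2r+1}{2s+1}\kappa_{2s+2}\mu_{2r-2s}$. Since
$\kappa_2=\mu_2=1$, comparison with \eqref{eq:cr} shows that
$\kappa_{2r+2}=-c_r\alpha^r$, as also noted in \cite{BC26}. By
Proposition~\ref{pro:zerofree} and Cauchy's estimate on the circle $|t|^2=1/(2\alpha)$,
\[
|c_r|\le2^r(2r+2)!\,.
\]
Consequently, for real $t$ and complex $a$ with $|a|t^2\le1/10$, the function
\[
F(t,a)=\exp\Big(-\sum_{r\ge0}\frac{c_ra^r(\ii t)^{2r+2}}{(2r+2)!}\Big)
=:\sum_{s\ge0}a^sf_s(t)
\]
is holomorphic in $a$ and satisfies
$|F(t,a)|\le\exp(-t^2/2+t^2\sum_{r\ge1}5^{-r})=\e^{-t^2/4}$. Cauchy's estimate in $a$
gives the bound on $f_s$, and $\phi(t)=F(t,\alpha)$ gives the claims about $\phi$.

It remains to identify $\Ic f_s$. We have $f_0=\e^{-t^2/2}$, so $\Ic f_0=m$. For
$s\ge1$, the function $f_s$ is $f_0$ times a polynomial vanishing at $0$. The
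coefficient of $a^s$ in $\ii(\partial_tF+tF)$ is
\[
\ii(f_s'+tf_s)=\sum_{r=1}^s\frac{c_r}{(2r+1)!}(\ii t)^{2r+1}f_{s-r}.
\]
Apply $\Ic$ to both sides, using $(\Ic f)'=\Ic[\ii tf]$ and
$z\,\Ic f=\Ic[\ii f']-f(0)$. The result is \eqref{eq:theta} for the functions
$\Ic f_s$, which tend to zero as $\Im z\to\infty$. Hence $\Theta_s=\Ic f_s$.
\end{proof}

Passing from $\phi$ to $m_N$ requires no information about large times.

\begin{proposition}\label{pro:mean}
For $E\in\R$ and $\eta\ge10\sqrt\alpha$, we have $|m_N(z)|\le7$ and
$|m_N(z)-\Phi_R(z)|\le\Err_R(\eta)$.
\end{proposition}

\begin{proof}
Let $T=1/(10\sqrt\alpha)$, so that $T\eta\ge1$. For $\lambda\in\R$ and $S>0$,
\[
\frac1{\lambda-z}-\ii\int_0^S\e^{-\ii t(\lambda-z)}\,\dd t
=\frac{\e^{-\ii S(\lambda-z)}}{\lambda-z}.
\]
Average this identity over $S\in[T,2T]$. Let $\chi$ be the continuous function equal to
$1$ on $[0,T]$, linear on $[T,2T]$ and zero afterwards. Then
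\[
\bigg|\frac1{\lambda-z}-\ii\int_0^\infty\chi(t)\e^{-\ii t(\lambda-z)}\,\dd t\bigg|
=\frac{|\e^{-\ii T(\lambda-z)}-\e^{-2\ii T(\lambda-z)}|}{T|\lambda-z|^2}
\le\frac{2\e^{-T\eta}}{T\eta}\,\Im\frac1{\lambda-z}.
\]
Integrating against the expected eigenvalue distribution of $H$ yields
\begin{equation}\label{eq:smoothing}
|m_N(z)-\Ic[\chi\phi](z)|\le2\e^{-T\eta}\,\Im m_N(z).
\end{equation}
On the support of $\chi$ we have $\alpha t^2\le1/25$, so Lemma~\ref{lem:profile} gives
$|\Ic[\chi\phi]|\le\int_0^\infty\e^{-t^2/4}\,\dd t=\sqrt\pi$. Thus
$|m_N|\le\sqrt\pi+(2/\e)|m_N|$, which implies $|m_N|\le7$. The right-hand side of
\eqref{eq:smoothing} is therefore at most $14\e^{-T\eta}$.

The same lemma gives $\alpha^s|f_s(t)|\le10^{-s}(t/T)^{2s}\e^{-t^2/4}$, and hence
\[
\Big|\chi(t)\phi(t)-\sum_{s=0}^R\alpha^sf_s(t)\Big|
\le3\,(t/T)^{2R+2}\e^{-t^2/4}\qquad\text{for all }t\ge0.
\]
Indeed, for $t\le T$ the difference is the tail $\sum_{s>R}\alpha^sf_s$, while for
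$t\ge T$ we bound each term on the left separately. Integrating over $t$ gives
$|\Ic[\chi\phi]-\Phi_R|\le C_R\alpha^{R+1}$, which completes the proof.
\end{proof}

The following lemma controls the fluctuations. For a complex function $X$ of the
couplings, we write $|\nabla X|^2=\sum_A|\partial_{J_A}X|^2$.

\begin{lemma}\label{lem:conc}
If $X$ is smooth and bounded and $|\nabla X|\le\ell\,(1+|X-\E X|)$, then
\[
\Prob(|X-\E X|>u)\le8\exp\big(-u^2/(32\ell^2)\big)\qquad\text{for }0<u\le1.
\]
\end{lemma}

\begin{proof}
We may assume $\ell\le u/8$, since otherwise the right-hand side exceeds $1$. Let
$v^2=\E|X-\E X|^2$. The Poincar\'e inequality, applied to the real and imaginary parts,
gives $v\le\ell(1+v)$, so that $v\le2\ell\le u/4$. The function $Y=\log(1+|X-\E X|)$ is
$\ell$-Lipschitz by hypothesis, and $\E Y\le v\le u/4$. If $|X-\E X|>u$, then $Y>u/2$,
and so $Y-\E Y>u/4$. Gaussian concentration concludes the proof.
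\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $X=s_{N,\tau}(z)$, so that $\E X=m_N(z)$ and
$\partial_{J_A}X=-M^{-1/2}\tr_\tau(\Gamma_AG^2)$. Bessel's inequality and the relations
$\|G\|\le1/\eta$ and $G^*G=\eta^{-1}\Im G$ give
\[
|\nabla X|^2\le\frac{\tr_\tau|G|^4}M\le\frac{\Im X}{M\eta^3}
\le\frac{7+|X-\E X|}{M\eta^3},
\]
where the last step uses $|m_N|\le7$. Lemma~\ref{lem:conc} applies with
$\ell^2=9/(M\eta^3)$, and yields
\begin{equation}\label{eq:fluct}
\Prob\big(|s_{N,\tau}(z)-m_N(z)|>u\big)\le8\exp(-M\eta^3u^2/288).
\end{equation}
Together with Proposition~\ref{pro:mean}, this proves \eqref{eq:pointwise}.

For \eqref{eq:uniform}, round each $z\in\mathcal D_L$ to
$z_0=(\lceil ME\rceil+\ii\lceil M\eta\rceil)/M$. There are at most $(2L+2)M^2$ such
points, and $\eta_0=\Im z_0$ lies in $[\eta,1]$. Since $\eta\ge10N^{-1/2}$ and
$M\ge N^2/4$, we have $M\eta^3\ge M^{1/4}$. For large $N$ we may therefore use
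\eqref{eq:fluct} at every $z_0$ with $u=70\sqrt{\log M/(M\eta_0^3)}\le1$. The total
failure probability is at most $8(2L+2)M^{-15}\le M^{-10}$. On the segment from $z$ to
$z_0$, the derivative of $s_{N,\tau}-m_N$ is bounded by $2\eta^{-2}$, so rounding costs
at most $4/(M\eta^2)\le4(M\eta^3)^{-1/2}$. Proposition~\ref{pro:mean} now gives
\eqref{eq:uniform}.
\end{proof}

\section{Proof of the isotropic local law}

The only additional input is a substitute for Bessel's inequality. For fixed $q$, bounds
of the same order were obtained through the Lov\'asz number in \cite{ACKK25,Lin24}, and
through reduced density matrices in \cite[Proposition 3.1]{BC26}.

\begin{proposition}\label{pro:index}
For all $\bm v,\bm w\in\Hc$,
\[
\frac1M\sum_{|A|=q}|\langle\bm v,\Gamma_A\bm w\rangle|^2
\le\Delta\,\|\bm v\|^2\|\bm w\|^2,
\qquad\Delta=\Big(\frac{\e q}N\Big)^{q/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
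Let $\bm v$ be a deterministic unit vector and $X=\langle\bm v,G(z)\bm v\rangle$. Then
$\E X=m_N(z)$ by Lemma~\ref{lem:wick}, and
$\partial_{J_A}X=-M^{-1/2}\langle G^*\bm v,\Gamma_AG\bm v\rangle$. Since
$\|G\bm v\|^2=\|G^*\bm v\|^2=\eta^{-1}\Im X$, Propositions~\ref{pro:index}
and~\ref{pro:mean} give
\[
|\nabla X|\le\frac{\sqrt\Delta}\eta\,\Im X\le\frac{7\sqrt\Delta}\eta\,(1+|X-\E X|).
\]
By Lemma~\ref{lem:conc}, $|X-m_N|\le u/4$ except with probability
$8\exp(-c\eta^2u^2/\Delta)$.

Now put $\bm v_k=\bm x+\ii^k\bm y$ for $0\le k\le3$. With the inner product linear in
its second argument, we have
$\langle\bm x,B\bm y\rangle=\frac14\sum_k\ii^{-k}\langle\bm v_k,B\bm v_k\rangle$ for
every matrix $B$, and $\sum_k\|\bm v_k\|^2=8$. Thus
$|\langle\bm x,(G-m_N)\bm y\rangle|\le u/2$ except with probability
$32\exp(-c\eta^2u^2/\Delta)$. This quantity is $2\eta^{-2}$-Lipschitz in $E$. A union
bound over a grid in $[-L,L]$ of mesh at most $\eta^2u/8$ bounds it by $3u/4$ for all
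$|E|\le L$, with the stated probability. Finally, Proposition~\ref{pro:mean} replaces
$m_N$ by $\Phi_R$.
\end{proof}

To prove the proposition we use two copies of the system. The operator
$\sum_j\gamma_j\otimes\gamma_j$ is familiar from Bravyi's characterization of fermionic
Gaussian states \cite{Bra05}, and the operator $U$ below is a multiple of a unitary that
it generates.

\begin{proof}[Proof of Proposition~\ref{pro:index}]
Take $\bm v,\bm w$ of norm one and $\theta>0$. On $\Hc\otimes\Hc$ consider
\[
U=\prod_{j=1}^N\big(\Id+\ii\theta\,\gamma_j\otimes\gamma_j\big)
=\sum_{S\subset\{1,\dots,N\}}\ii^{|S|^2}\theta^{|S|}\,\Gamma_S\otimes\Gamma_S .
\]
The phase for $|S|=k$ comes from $\ii^k(-1)^{\binom k2}=\ii^{k^2}$, which is $1$ for
even $k$ and $\ii$ for odd $k$. Each $\gamma_j\otimes\gamma_j$ is a Hermitian
involution, so $\|U\|\le(1+\theta^2)^{N/2}$. Taking the real part of
$\langle\bm v\otimes\bm w,U(\bm w\otimes\bm v)\rangle$, we obtain
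\[
\sum_{|S|\text{ even}}\theta^{|S|}\,|\langle\bm v,\Gamma_S\bm w\rangle|^2
\le(1+\theta^2)^{N/2}\le\e^{N\theta^2/2}.
\]
Keep the terms with $|S|=q$ and choose $\theta^2=q/N$. This gives
$\sum_{|A|=q}|\langle\bm v,\Gamma_A\bm w\rangle|^2\le(\e N/q)^{q/2}$, and the claim
follows from $M\ge(N/q)^q$.
\end{proof}

\appendix
\titleformat{\section}[block]{\normalfont\filcenter}{\large\Alph{section}.}{.7em}{\large\scshape}
\section{Two elementary facts}\label{app}

\emph{The size of $\alpha$.} Fix a $q$-set $A$, and let $K=|A\cap B|$ for a uniform
$q$-set $B$. Then $\E K=q^2/N$ and
$\E K(K-1)=q^2(q-1)^2/(N(N-1))\le q^4/N^2$. Since
$K-K(K-1)\le\mathbf 1_{\{K\text{ odd}\}}\le K$, we get
$q^2/N-q^4/N^2\le\alpha\le q^2/N$. Under \eqref{eq:standing}, the lower bound is at
least $1/N$.

\medskip\noindent
\emph{Orthonormality.} For an operator $X$ commuting with $P$ we have
$\tr_\pm X=\tr X\pm\tr(PX)$. If $A\ne B$ are $q$-sets, then $0<|A\triangle B|\le2q<N$.
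Hence $\Gamma_A\Gamma_B$ and $P\Gamma_A\Gamma_B$ are both multiples of monomials of
positive even degree. Such a monomial anticommutes with each of its factors, so it is
traceless. Together with $\Gamma_A^2=\Id$, this gives
$\tr_\tau(\Gamma_A\Gamma_B)=\delta_{AB}$.

\begin{thebibliography}{GPSZ26}
\small

\bibitem[ACKK25]{ACKK25} E.~R. Anschuetz, C.-F. Chen, B.~T. Kiani and R. King,
\emph{Strongly interacting fermions are nontrivial yet nonglassy},
Phys. Rev. Lett. \textbf{135} (2025), 030602.

\bibitem[BC26]{BC26} L. Benigni and G. Cipolloni,
\emph{Local law and delocalization for the Sachdev--Ye--Kitaev model},
arXiv:2608.03771 (2026).

\bibitem[BKM26]{BKM26} A. Basu, P.~K. Kothari and S. Midha,
\emph{Sharp bounds on ground state energy of the SYK model}, arXiv:2607.27185 (2026).

\bibitem[BLM13]{BLM13} S. Boucheron, G. Lugosi and P. Massart,
\emph{Concentration Inequalities}, Oxford University Press, 2013.

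\bibitem[BM26]{BM26} A. Basu and S. Midha,
\emph{Lee--Yang theorems for $q$-deformed oscillators and doubly-scaled SYK},
arXiv:2611.03624 (2026).

\bibitem[Bra05]{Bra05} S. Bravyi,
\emph{Lagrangian representation for fermionic linear optics},
Quantum Inf. Comput. \textbf{5} (2005), 216--238.

\bibitem[Chr24]{Chr24} M.~R. Christiansen,
\emph{Hilbert--Schmidt estimates for fermionic 2-body operators},
Comm. Math. Phys. \textbf{405} (2024), Paper No.~18.

\bibitem[ES14]{ES14} L. Erd\H{o}s and D. Schr\"oder,
\emph{Phase transition in the density of states of quantum spin glasses},
Math. Phys. Anal. Geom. \textbf{17} (2014), 441--464.

\bibitem[Fel71]{Fel71} W. Feller,
\emph{An Introduction to Probability Theory and Its Applications}, Vol.~II,
2nd ed., Wiley, 1971.

\bibitem[FTW19]{FTW19} R. Feng, G. Tian and D. Wei,
\emph{Spectrum of SYK model}, Peking Math. J. \textbf{2} (2019), 41--70.

\bibitem[GJV18]{GJV18} A.~M. Garc\'ia-Garc\'ia, Y. Jia and J.~J.~M. Verbaarschot,
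\emph{Exact moments of the Sachdev--Ye--Kitaev model up to order $1/N^2$},
J. High Energy Phys. \textbf{2018} (2018), no.~4, 146.

\bibitem[GPSZ26]{GPSZ26} D. Gamarnik, F. Pernice, A. Schmidhuber and A. Zlokapa,
\emph{The free energy limit of the SYK model at high temperature},
arXiv:2605.02768 (2026).

\bibitem[He26a]{He26a} Y. He,
\emph{Free energy and spectral edge of the SYK model}, arXiv:2607.18998 (2026).

\bibitem[He26b]{He26b} Y. He,
\emph{On eigenvectors of the SYK model}, arXiv:2609.35024 (2026).

\bibitem[Kit15]{Kit15} A. Kitaev,
\emph{A simple model of quantum holography}, talks at KITP, 2015.

\bibitem[Lin24]{Lin24} W. Linz,
\emph{$L$-systems and the Lov\'asz number}, arXiv:2402.05818 (2024).

\bibitem[LPRS16]{LPRS16} J.~L. Lebowitz, B. Pittel, D. Ruelle and E.~R. Speer,
\emph{Central limit theorems, Lee--Yang zeros, and graph-counting polynomials},
J. Combin. Theory Ser. A \textbf{141} (2016), 147--183.

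\bibitem[MP20]{MP20} M. Michelen and W. Perkins,
\emph{Analyticity for classical gasses via recursion}, arXiv:2008.00972 (2020).

\bibitem[Rue69]{Rue69} D. Ruelle,
\emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem[Sok99]{Sok99} A.~D. Sokal,
\emph{Bounds on the complex zeros of (di)chromatic polynomials and Potts-model
partition functions}, arXiv:cond-mat/9904146 (1999).

\bibitem[SY93]{SY93} S. Sachdev and J. Ye,
\emph{Gapless spin-fluid ground state in a random quantum Heisenberg magnet},
Phys. Rev. Lett. \textbf{70} (1993), 3339--3342.

\bibitem[Vis26]{Vis26} F.~L.~A. Visconti,
\emph{Hilbert--Schmidt norm estimates for fermionic reduced density matrices},
Ann. Henri Poincar\'e (2026).

\bibitem[Zlo26]{Zlo26} A. Zlokapa,
\emph{A rigorous quasipolynomial-time classical algorithm for SYK thermal
expectations}, arXiv:2604.21089 (2026).

\end{thebibliography}
\end{document}
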